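\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\KK}{\mathbf{K}}
\newcommand{\Ktr}{\mathbf{K}_{\mathrm{2tr}}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\Adm}{\mathcal{A}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\conc}{{}^\frown}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Short proofs of two theorems on Karp complexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Laskowski and Shelah proved that the class of doubly transitive linear orders
is controlled and that no pseudo-elementary class with the
$\omega$-independence property is. We give short proofs of both theorems. The
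first uses no decomposition trees. The second uses no strong colorings, needs
only the independence property, and shows that the $\lambda$-Karp complexity
is unbounded for every $\lambda\ge\aleph_2$, whatever the size of the language.
\end{abstract}

\maketitle

\section{Introduction}

An unstable pseudo-elementary class has too many models to be classified up to
isomorphism \cite{Shc}. It may still admit a classification up to a coarser
relation. With this in mind, Laskowski and Shelah \cite{LS1} called a class
$\KK$ \emph{controlled} if for each $\lambda$ its members have only a set of
$L_{\infty,\lambda}$-theories. Equivalently, for each $\lambda$ the
$\lambda$-Karp complexity $KC_\lambda(\KK)$ is an ordinal.

Their paper proves two theorems, one on each side of this line. The class
$\Ktr$ of doubly transitive linear orders satisfies
$KC_{\mu^+}(\Ktr)\le\omega$ for all uncountable $\mu$, and so is controlled.
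On the other side, if the class $\KK$ of reducts of models of a theory $T_1$
has the $\omega$-independence property, then $KC_\lambda(\KK)=\infty$ whenever
$\lambda>\mu$ for some regular $\mu>|T_1|$ satisfying the coloring principle
$Pr_0(\mu,\mu,\aleph_0,\aleph_0)$. In a sequel \cite{LS2} they showed, by a
longer argument based on a coloring of $|T_1|^{++}$, that the independence
property already rules out control.

We reprove these results. In Section~\ref{orders} we show that
$KC_\lambda(\Ktr)\le\omega$ for every infinite $\lambda$. The proof in
\cite{LS1} represents an order by a transfinite decomposition tree, adapted
from Droste and Shelah \cite{DS}, and compares maps along club subtrees. We
simply take one map of each finite rank and cut the order wherever all of these
maps agree. The parts that remain are small enough to be handled by double
transitivity.

In Section~\ref{indep} we show that $KC_\lambda(\KK)=\infty$ for every
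pseudo-elementary class $\KK$ with the independence property and every
$\lambda\ge\aleph_2$. This contains the second theorem of \cite{LS1} (see
Remark~\ref{compare}) and the main theorem of \cite{LS2}. We keep the frame of
those papers: an Ehrenfeucht--Mostowski model over an ordered graph, obtained
from the Ne\v{s}et\v{r}il--R\"odl theorem, and a tree of decreasing sequences
of ordinals in which control would produce an infinite branch. The graph is
different, and so is the argument that produces the branch. We link a node to
its successors by making an ultrafilter limit of types equal to a limit along
the club filter. The link survives the passage from the skeleton to its Skolem
hull because the club filter on $\omega_1$ is countably complete and a uniform
ultrafilter is not. The only other infinite combinatorics used is the
$\Delta$-system lemma.

The cardinal $\aleph_2$ cannot be replaced by $\aleph_0$, as the random graph
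shows. We do not know whether it can be replaced by $\aleph_1$. Numbered
references to \cite{LS1} and \cite{LS2} are to the arXiv versions.

\section{Controlled classes}

This section recalls the definitions of \cite{LS1} and the standard facts
about them that we need. Throughout, $\lambda$ is an infinite cardinal, and
\emph{small} means of size less than $\lambda$.

\begin{defn}\label{rank}
Let $\FF_\lambda(M,N)$ be the set of small partial elementary maps from $M$ to
$N$. Every such map $f$ has rank $\ge0$. For $\alpha$ a limit, $f$ has rank
$\ge\alpha$ if it has rank $\ge\beta$ for all $\beta<\alpha$. It has rank
$\ge\alpha+1$ if every small subset of $M$ lies in the domain of some extension
of $f$ of rank $\ge\alpha$, and every small subset of $N$ lies in the range of
one.

The \emph{$\lambda$-Karp complexity} $KC_\lambda(M)$ is the least $\alpha$ such
that every map in $\FF_\lambda(M,M)$ of rank $\ge\alpha$ has rank
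$\ge\alpha+1$. For a class $\KK$ of structures in one language,
$KC_\lambda(\KK)$ is the supremum of the $KC_\lambda(M)$ for $M\in\KK$, or
$\infty$ if these are unbounded. The class is \emph{controlled} if
$KC_\lambda(\KK)<\infty$ for all $\lambda$.
\end{defn}

Restricting or inverting a map does not lower its rank. For small sequences
$\bar a$ from $M$ and $\bar b$ from $N$, write $\bar a\equiv_\alpha\bar b$ if
$\bar a\mapsto\bar b$ is a map of rank $\ge\alpha$. This is an equivalence
relation.

\begin{lemma}\label{basic}
Fix a language and $\lambda$.
\begin{enumerate}
\item For each $\alpha$ there is only a set of $\equiv_\alpha$-classes of
sequences of length less than $\lambda$, taken over all structures.
\item If $KC_\lambda(M)\le\beta$ and $\bar a\equiv_\beta\bar b$ in $M$, then
$\bar a\equiv_\alpha\bar b$ for all $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use induction on $\alpha$. The $\equiv_0$-class of $\bar a$ is its
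first-order type, its $\equiv_{\alpha+1}$-class is determined by the set of
$\equiv_\alpha$-classes of its extensions, and at a limit its class is
determined by the earlier ones.

(2) The maps of rank $\ge KC_\lambda(M)$ form a back-and-forth system, so by
induction they have rank $\ge\alpha$ for all $\alpha$.
\end{proof}

The next proposition, part of \cite[Proposition~2.4]{LS1}, connects the two
descriptions of control. It is not used later.

\begin{prop}
$KC_\lambda(\KK)<\infty$ if and only if $\KK$ has only a set of
$L_{\infty,\lambda}$-equivalence classes.
\end{prop}

\begin{proof}
By Karp's theorem (see \cite{Dickmann}), $M$ and $N$ are
$L_{\infty,\lambda}$-equivalent exactly when the empty map between them has
rank $\ge\alpha$ for all $\alpha$. Then they realize the same
$\equiv_\alpha$-classes for all $\alpha$, so $KC_\lambda(M)=KC_\lambda(N)$.
This gives one direction.

For the other, let $KC_\lambda(\KK)\le\beta$. By Lemma~\ref{basic}(1) it is
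enough to show that if the empty map between $M,N\in\KK$ has rank $\ge\beta+1$,
then $\equiv_\beta$ is a back-and-forth system between them. Let $\bar a,\bar c$
be from $M$ and $\bar b$ from $N$, with $\bar a\equiv_\beta\bar b$. Choose
$\bar a',\bar c'$ from $N$ with $\bar a\bar c\equiv_\beta\bar a'\bar c'$. Then
$\bar a'\equiv_\beta\bar b$ in $N$, so Lemma~\ref{basic}(2) gives $\bar d$ with
$\bar b\bar d\equiv_\beta\bar a'\bar c'\equiv_\beta\bar a\bar c$. The back
direction is symmetric.
\end{proof}

\section{Doubly transitive linear orders}\label{orders}

The class $\Ktr$ consists of the dense linear orders without endpoints in which
any two intervals $[a,b]$ and $[c,d]$, with $a<b$ and $c<d$, are isomorphic.
Fix $I\in\Ktr$. By quantifier elimination, a partial map from $I$ to $I$ is
elementary exactly when it is strictly increasing. In particular
$KC_{\aleph_0}(I)=0$, and we assume from now on that $\lambda$ is uncountable.

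In this section we compute ranks between arbitrary linear orders by using small
strictly increasing maps in Definition~\ref{rank}. For maps from $I$ to $I$
this changes nothing. We write $X\equiv_\alpha Y$ if the empty map from $X$ to
$Y$ has rank $\ge\alpha$. We begin with the usual rules for ordered sums.

\begin{lemma}\label{sums}
Let $\alpha\le\omega$.
\begin{enumerate}
\item If $g_p$ is a map of rank $\ge\alpha$ from $X_p$ to $Y_p$ for each $p$ in
a linear order $P$, and $g=\bigcup_p g_p$ is small, then $g$ has rank
$\ge\alpha$ from $\sum_pX_p$ to $\sum_pY_p$.
\item If $f$ has rank $\ge\alpha$ from $X$ to $Y$ and $(A^-,A^+)$ is a cut of
$\dom(f)$, either side of which may be empty, then
\[
\{x\in X:A^-<x<A^+\}\equiv_\alpha\{y\in Y:f(A^-)<y<f(A^+)\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to treat finite $\alpha$, by induction. For (1), given a small set
$C$, extend each $g_p$ by just the points of $C$ in the $p$th summand. The union
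is still small. For (2), an extension of $f$ sends a point into the second set
exactly when that point lies in the first. So an extension of rank $\ge n$
restricts to a map of rank $\ge n$ between the two sets.
\end{proof}

Double transitivity is used only in the next lemma, which is essentially
\cite[Lemma~3.12]{LS1}.

\begin{lemma}\label{local}
Let $X\equiv_\omega Y$ be convex subsets of $I$. If a small set $A\subseteq X$
lies in the convex hull of a countable subset of $X$, then some map from $X$ to
$Y$ with domain $A$ has rank $\ge\omega$.
\end{lemma}

\begin{proof}
If $X$ or $Y$ has at most one point, they are isomorphic. Otherwise choose
$x\in X$ and $y\in Y$ that are not endpoints. By Lemma~\ref{sums}(1) and
symmetry, it is enough to find a map of rank $\ge\omega$ from $X_{>x}$ to
$Y_{>y}$ with domain $A\cap X_{>x}$. A map of rank $\ge1$ carries cofinal sets
to cofinal sets. Hence $X$ has a maximum if and only if $Y$ does, and likewise
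for having a countable cofinal subset.

Suppose $X$ has a countable cofinal subset. Then $X_{>x}$ and $Y_{>y}$ are both
intervals of the form $(a,b]$, or both sums of $\omega$ such intervals. They are
therefore isomorphic, and we restrict an isomorphism to $A$.

Suppose it has none. Choose $x'>x$ in $X$ above $A$, and any $y'>y$ in $Y$.
Since $(x,x']\cong(y,y']$, it remains to check that
$X_{>x'}\equiv_nY_{>y'}$ for each $n$. As $X\equiv_{n+1}Y$,
Lemma~\ref{sums}(2) gives $y_n\in Y$ with $X_{>x'}\equiv_nY_{>y_n}$. Taking
$z\in Y$ above $y_n$ and $y'$, we have $(y_n,z]\cong(y',z]$, and so
$Y_{>y_n}\cong Y_{>y'}$.
\end{proof}

\begin{theorem}\label{upper}
$KC_\lambda(\Ktr)\le\omega$ for every infinite $\lambda$. In particular, $\Ktr$
is controlled.
\end{theorem}

\begin{proof}
Let $f\in\FF_\lambda(I,I)$ have rank $\ge\omega$ and let $A\supseteq\dom(f)$ be
small. By symmetry it suffices to extend $f$ to a map of rank $\ge\omega$ with
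domain $A$. For each $n\ge1$ choose an extension $f_n$ of $f$ with domain $A$
and rank $\ge n$.

Let $P$ be the naturally ordered partition of $I$ into the singletons from $A$
and the nonempty sets $\{x:A^-<x<A^+\}$ given by cuts of $A$. For $p\in P$ let
$p^n$ be the corresponding singleton or set for $f_n(A)$. By
Lemma~\ref{sums}(2), $p\equiv_np^n$, and a cut of $A$ is filled in $I$ exactly
when its image under $f_n$ is. Thus $I=\sum_{p\in P}p^n$, with all summands
nonempty.

For $Q\subseteq P$ put $Q^n=\bigcup_{p\in Q}p^n$, and call $Q$ \emph{settled} if
$Q^n$ does not depend on $n$. The settled sets are closed under complements and
arbitrary intersections. Call two members of $P$ equivalent if they belong to
the same settled initial segments of $P$. Each equivalence class is then convex
and settled.

\medskip\noindent\textbf{Claim.}
Each class $Q$ has a countable subset that is cofinal and coinitial in $Q$.

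\medskip
By symmetry we consider only cofinality. Suppose that every countable subset of
$Q$ has a strict upper bound in $Q$, and write $[p]=\{q\in P:q\le p\}$. Given
$p\in Q$, pick $q>p$ in $Q$ and a point $y_n\in q^n$ for each $n$. Since $Q$ is
settled, for all $n,m$ there is $r_{n,m}\in Q$ with $y_n\in(r_{n,m})^m$. If
$p'\in Q$ lies above all the $r_{n,m}$, then
\[
[p]^n\subseteq[p']^m\qquad\text{for all }n,m.
\]
Iterating $p\mapsto p'$ gives $p_0<p_1<\cdots$ in $Q$ such that
$\bigcup_k[p_k]$ is settled. This initial segment contains $p_0$ but not all of
$Q$, which is impossible. The Claim is proved.

\medskip
For a class $Q$, let $X_Q=\bigcup Q$ and let $Y_Q$ be the common value of the
$Q^n$. Lemma~\ref{sums}(1) gives $X_Q\equiv_nY_Q$ for every $n$. Choose one
point from each member of the countable set given by the Claim. Since points of
$A$ are singletons in $P$, the convex hull of the chosen points contains
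$A\cap X_Q$. By Lemma~\ref{local} there is a map $g_Q$ of rank $\ge\omega$ from
$X_Q$ to $Y_Q$ with domain $A\cap X_Q$. As $I=\sum_QX_Q=\sum_QY_Q$, the union
$g$ of the $g_Q$ has domain $A$ and rank $\ge\omega$.

Finally, if $a\in\dom(f)$, the initial segments of $P$ ending just before and
just after $\{a\}$ are settled. So $\{a\}$ forms a class by itself, and
$g(a)=f(a)$.
\end{proof}

\section{The independence property}\label{indep}

In this section $L_0\subseteq L_1$ are languages, $T_1$ is an $L_1$-theory, and
$\KK$ is the class of $L_0$-reducts of models of $T_1$. We may assume that $T_1$
has Skolem functions, since adding them does not change $\KK$. We first build a
model around a well-founded tree. We then show that certain sequences in the
model can be continued only by moving up the tree, while control would allow
them to be continued forever.

\begin{defn}
$\KK$ has the \emph{independence property} if there is an $L_0$-formula
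$\psi(x,y)$, where $x$ and $y$ are finite tuples, such that for each $n$ some
$M\in\KK$ contains tuples $a_i$ $(i<n)$ and $e_w$ $(w\subseteq n)$ with
$M\models\psi(a_i,e_w)$ if and only if $i\in w$.
\end{defn}

Assume this, and put $\varphi(xy,x'y')=\psi(x,y')$. Then $\varphi$ codes every
finite graph: represent the vertex $v<n$ by $a_ve_w$, where $w$ is the set of
neighbors of $v$. From now on a \emph{tuple} means a tuple of the length of
$xy$.

An \emph{ordered graph} is a graph with a linear order on its vertices. We quote
the following form of the Ne\v{s}et\v{r}il--R\"odl theorem \cite{NR,AH}, also
used in \cite{LS2}.

\begin{theorem}\label{NR}
For each finite ordered graph $H$ and each $k<\omega$ there is a finite ordered
graph $H'$ with the following property. For every coloring of the subsets of
$H'$ with $k$ colors, there is an induced copy of $H$ in $H'$ within which
subsets that are isomorphic as ordered graphs have the same color.
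\end{theorem}

It yields the standard Ehrenfeucht--Mostowski construction, as in
\cite{LS1,LS2}.

\begin{prop}\label{EM}
For every ordered graph $G$ there is a model of $T_1$ generated by tuples $b_v$
$(v\in G)$ such that
\begin{enumerate}
\item $\varphi(b_u,b_v)$ holds if and only if $u$ and $v$ are adjacent;
\item the $L_1$-type of $b_{v_1}\dots b_{v_n}$ depends only on the
quantifier-free type of $v_1\dots v_n$ in $G$.
\end{enumerate}
\end{prop}

\begin{proof}
By compactness and taking a Skolem hull, it suffices to satisfy (1) and (2) for
a finite $H\subseteq G$ and finitely many formulas. Take $H'$ from
Theorem~\ref{NR} for enough colors, and code it by $\varphi$ in a model of
$T_1$. Color each subset of $H'$ by the set of those given formulas that hold of
its increasing enumeration. The resulting copy of $H$ is as required.
\end{proof}

We now define the graph. Fix an ordinal $\alpha$. Below, $U$ always denotes a
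uniform ultrafilter on $\omega_1$, that is, one whose members are uncountable.
Let $\TT$ be the tree of finite sequences
\[
\eta=\langle(U_0,\gamma_0),\dots,(U_{n-1},\gamma_{n-1})\rangle,
\qquad\alpha>\gamma_0>\dots>\gamma_{n-1}.
\]
Put $h(\eta)=\gamma_{n-1}$, with $h(\langle\rangle)=\alpha$, and write
$\eta\lhd\nu$ if $\nu$ properly extends $\eta$. The tree has no infinite branch.
Let $X=\TT\times\omega_1$. We call $\{\eta\}\times\omega_1$ the \emph{block} of
$\eta$, and for $A\subseteq X$ we put $A_\eta=\{i:(\eta,i)\in A\}$.

\begin{defn}
A set $A\subseteq X$ is \emph{admissible} if, whenever
$\nu=\eta\conc(U,\gamma)\in\TT$, the set $A_\nu$ contains a club if
$A_\eta\in U$ and is nonstationary otherwise. Let $\Adm$ be the family of
admissible sets. A set $Z\subseteq X$ is \emph{thin} if every $Z_\eta$ is
nonstationary.
\end{defn}

Finite changes preserve admissibility. If $Z$ is thin, any $W\subseteq Z$ has a
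\emph{canonical extension} $A\in\Adm$ with $A\cap Z=W$. It is defined block by
block from the root: a point $(\nu,i)\notin Z$ belongs to $A$ exactly when $\nu$
has the form $\eta\conc(U,\gamma)$ with $A_\eta\in U$.

Let $G$ have vertex set $X\sqcup(\omega_2\times\Adm)$, with an edge between
$x\in X$ and $(\xi,A)$ when $x\in A$, and no other edges. Give $G$ any linear
order in which $X$ is an initial segment,
\[
(\eta,i)<(\nu,j)\ \text{ when }i<j,\qquad
(\xi,A)<(\xi',A')\ \text{ when }\xi<\xi'.
\]
Let $M_\alpha\in\KK$ be the $L_0$-reduct of the model given by
Proposition~\ref{EM}. Each tuple $c$ of $M_\alpha$ has a \emph{support}, a
finite $S\subseteq G$ such that the $b_v$ with $v\in S$ generate $c$. By
Proposition~\ref{EM}(2):
\begin{itemize}
\item[$(*)$] If $u,v\in G\setminus S$ lie in the same cut of $S$ and have the
same neighbors in $S$, then $b_u$ and $b_v$ have the same type over $c$.
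\end{itemize}

From now on $\bar c$ and $\bar d$ denote $\omega_1$-sequences of tuples from
$M_\alpha$, and $\bar b_\eta=\langle b_{(\eta,i)}:i<\omega_1\rangle$. We
identify truth values with $0$ and $1$.

\begin{defn}
Write $\bar c\to_U\bar d$ if for every tuple $t$ of $M_\alpha$,
\[
\varphi(d_i,t)=\lim_{j\to U}\varphi(c_j,t)
\qquad\text{for all $i$ in some club.}
\]
\end{defn}

For $\lambda\ge\aleph_2$, whether $\bar c\to_U\bar d$ holds depends only on the
$\equiv_1$-class of $\bar c\bar d$, since one back-and-forth step transfers $t$.

\begin{lemma}\label{link}
If $\nu=\eta\conc(U,\gamma)\in\TT$, then $\bar b_\eta\to_U\bar b_\nu$.
\end{lemma}

\begin{proof}
Let $t$ have support $S$. For all large $j$ and $i$, both $(\eta,j)$ and
$(\nu,i)$ lie above $S\cap X$ and below $S\setminus X$. Let $(\xi,A)\in S$. For
$U$-almost all $j$, the vertex $(\eta,j)$ is adjacent to $(\xi,A)$ exactly when
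$A_\eta\in U$. By admissibility the same is true of $(\nu,i)$ for all $i$ in a
club. As $S$ is finite, $(*)$ gives the result.
\end{proof}

Next we record which points of $X$ a tuple really uses. Let $c$ have support
$S$. For all large $\xi<\omega_2$, every vertex $(\xi,A)$ lies above $S$, and
its set of neighbors in $S$ is $A\cap S$. By $(*)$,
\[
f_c(A)=\varphi(c,b_{(\xi,A)})\qquad(A\in\Adm,\ \xi\text{ large})
\]
is well defined and depends only on $A\cap S$. Let
\[
E(c)=\{x\in X:f_c(A)\ne f_c(A\sd\{x\})\text{ for some }A\in\Adm\}.
\]
This is a subset of $S$. Changing the points of $(S\cap X)\setminus E(c)$ one at
a time shows that $f_c(A)$ depends only on $A\cap E(c)$. For $x\in X$ we have
$E(b_x)=\{x\}$. Since a single $\xi<\omega_2$ is large enough for $\aleph_1$
tuples, $\bar c\to_U\bar d$ implies that for each $A\in\Adm$,
\begin{equation}\label{limit}
f_{d_i}(A)=\lim_{j\to U}f_{c_j}(A)\qquad\text{for all $i$ in some club.}
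\end{equation}

\begin{defn}
A node $\eta$ is \emph{active} for $\bar c$ if $\bigcup_jE(c_j)$ contains
uncountably many points of the block of $\eta$.
\end{defn}

Active nodes play the part of the ``interesting classes'' of \cite{LS2}. The
following proposition carries the proof.

\begin{prop}\label{climb}
If $\eta$ is active for $\bar c$, then there is a $U$ such that, whenever
$\bar c\to_U\bar d$, some $\nu\rhd\eta$ is active for $\bar d$.
\end{prop}

\begin{proof}
Choose an uncountable $J\subseteq\omega_1$ and distinct points $x_j\in E(c_j)$,
$j\in J$, in the block of $\eta$. For each $j\in J$ choose
$w_j\subseteq E(c_j)$ such that $f_{c_j}$ is $0$ on sets that meet $E(c_j)$ in
$w_j$, and $1$ on sets that meet it in $w_j\sd\{x_j\}$. Shrinking $J$, we may
assume:
\begin{enumerate}
\item[(a)] the $E(c_j)$, $j\in J$, form a $\Delta$-system whose root contains no
$x_j$ and has the same intersection with every $w_j$;
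\item[(b)] $Z_0=\bigcup_{j\in J}E(c_j)$ is thin.
\end{enumerate}
For (b), apply the $\Delta$-system lemma to the sets of second coordinates of
the $E(c_j)$. Then choose $\omega_1$ of the nonempty petals, each lying strictly
above the supremum of the earlier ones. The suprema at limit stages form a club
that misses every chosen petal.

Let $U$ be any uniform ultrafilter containing $J$. Suppose that
$\bar c\to_U\bar d$ but no $\nu\rhd\eta$ is active for $\bar d$. Then the set
\[
Z=Z_0\cup\Big\{(\nu,l)\in\bigcup_iE(d_i):\nu\rhd\eta\Big\}
\]
is thin. For $Y\subseteq J$ let $A^Y\in\Adm$ be the canonical extension of
\[
\Big(\bigcup_{j\in J}w_j\Big)\sd\{x_j:j\in Y\}\subseteq Z.
\]
By (a), for $j\in J$ we have $f_{c_j}(A^Y)=1$ if and only if $j\in Y$. Hence
\begin{equation}\label{ultra}
\lim_{j\to U}f_{c_j}(A^Y)=1\quad\text{if and only if}\quad Y\in U.
\end{equation}
By the definition of canonical extension, $A^Y$ and $A^\emptyset$ differ only at
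the $x_j$ with $j\in Y$ and at points outside $Z$ in blocks of nodes
$\nu\rhd\eta$. No point of the second kind belongs to any $E(d_i)$. Hence
\begin{equation}\label{finite}
f_{d_i}(A^Y)=f_{d_i}(A^\emptyset)\quad\text{unless $x_j\in E(d_i)$ for some
$j\in Y$.}
\end{equation}

As $\omega_1$ is not measurable, $U$ contains sets
$J\supseteq Y_0\supseteq Y_1\supseteq\cdots$ with empty intersection. Countably
many clubs have a common point, so \eqref{limit} and \eqref{ultra} give a single
$i$ with
\[
f_{d_i}(A^\emptyset)=0\qquad\text{and}\qquad
f_{d_i}(A^{Y_m})=1\ \text{ for all }m.
\]
But $E(d_i)$ is finite, so for large $m$ it contains no $x_j$ with $j\in Y_m$.
This contradicts \eqref{finite}.
\end{proof}

We finish with a pigeonhole argument in the style of Morley's omitting types
theorem, like the one in \cite[Lemma~4.2]{LS1}.

\begin{theorem}\label{lower}
If a pseudo-elementary class $\KK$ has the independence property, then
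$KC_\lambda(\KK)=\infty$ for all $\lambda\ge\aleph_2$. In particular, $\KK$ is
not controlled.
\end{theorem}

\begin{proof}
Suppose that $\lambda\ge\aleph_2$ and $KC_\lambda(\KK)=\beta<\infty$. By
Lemma~\ref{basic}(1), some infinite cardinal $\kappa$ bounds the number of
$\equiv_\beta$-classes of $\omega_1$-sequences of tuples in $L_0$-structures.
Put $\alpha=\kappa^+$ and work in $M_\alpha$. Call $\bar c$ \emph{deep} if for
every $\gamma<\alpha$ there is $\eta\in\TT$ with $h(\eta)>\gamma$ and
$\bar c\equiv_\beta\bar b_\eta$.

\medskip\noindent\textbf{Claim.}
If $\bar c$ is deep, then for every $U$ there is a deep $\bar d$ with
$\bar c\to_U\bar d$.

\medskip
For each $\gamma<\alpha$ take $\eta$ as in the definition and let
$\nu=\eta\conc(U,\gamma)$. By Lemma~\ref{basic}(2) there is $\bar d^\gamma$ with
$\bar c\bar d^\gamma\equiv_{\beta+1}\bar b_\eta\bar b_\nu$. Then
$\bar c\to_U\bar d^\gamma$ by Lemma~\ref{link}, and
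$\bar d^\gamma\equiv_\beta\bar b_\nu$ with $h(\nu)=\gamma$. Some
$\equiv_\beta$-class contains $\bar d^\gamma$ for unboundedly many
$\gamma<\kappa^+$, and any $\bar d^\gamma$ in that class is deep. The Claim is
proved.

\medskip
The sequence $\bar c^0=\bar b_{\langle\rangle}$ is deep, and
$\eta_0=\langle\rangle$ is active for it. Suppose that $\bar c^n$ is deep and
$\eta_n$ is active for it. Take $U$ from Proposition~\ref{climb}, and use the
Claim to find a deep $\bar c^{n+1}$ with $\bar c^n\to_U\bar c^{n+1}$. Some
$\eta_{n+1}\rhd\eta_n$ is then active for $\bar c^{n+1}$. Now
$h(\eta_0)>h(\eta_1)>\cdots$ is an infinite decreasing sequence of ordinals, a
contradiction.
\end{proof}

\begin{remark}\label{compare}
Theorem~\ref{lower} includes \cite[Theorem~4.9]{LS1} together with its cardinal
bound. The $\omega$-independence property assumed there strengthens the
independence property, as is noted in \cite{LS1}. It serves to provide formulas
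$\varphi_n$ that code arbitrary symmetric $n$-ary relations
\cite[Proposition~4.6(3)]{LS1}, and we need only $\varphi_2$, with its
parameters absorbed into the variables. As for the bound, a cardinal $\mu$
satisfying $Pr_0(\mu,\mu,\aleph_0,\aleph_0)$ carries a coloring of pairs that
takes every value in $\omega$ on every subset of size $\mu$. By Ramsey's theorem
such a $\mu$ is uncountable, so every $\lambda>\mu$ is at least $\aleph_2$.
\end{remark}

\begin{thebibliography}{9}

\bibitem{AH} F.~G. Abramson and L.~A. Harrington, \emph{Models without
indiscernibles}, J. Symbolic Logic \textbf{43} (1978), 572--600.

\bibitem{Dickmann} M.~A. Dickmann, \emph{Large Infinitary Languages: Model
Theory}, North-Holland, Amsterdam, 1975.

\bibitem{DS} M.~Droste and S.~Shelah, \emph{A construction of all normal
subgroup lattices of 2-transitive automorphism groups of linearly ordered sets},
Israel J. Math. \textbf{51} (1985), 223--261.

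\bibitem{LS1} M.~C. Laskowski and S.~Shelah, \emph{The Karp complexity of
unstable classes}, Arch. Math. Logic \textbf{40} (2001), 69--88;
arXiv:math/0011167.

\bibitem{LS2} M.~C. Laskowski and S.~Shelah, \emph{Karp complexity and classes
with the independence property}, Ann. Pure Appl. Logic \textbf{120} (2003),
263--283; arXiv:math/0303345.

\bibitem{NR} J.~Ne\v{s}et\v{r}il and V.~R\"odl, \emph{Partitions of finite
relational and set systems}, J. Combin. Theory Ser. A \textbf{22} (1977),
289--312.

\bibitem{Shc} S.~Shelah, \emph{Classification Theory}, revised edition,
North-Holland, Amsterdam, 1990.

\end{thebibliography}

\end{document}
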